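\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\cwd{\operatorname{\mathbf{cw}}}
\newcommand\rwd{\operatorname{\mathbf{rw}}}
\newcommand\twd{\operatorname{\mathbf{tw}}}
\begin{document}
\title{A Short Proof that Rank-width Bounds\\ the Tree-width of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fomin, Oum, and Thilikos proved that tree-width is at most linear in
rank-width when $K_r$ is excluded as a topological minor, and at most
polynomial in rank-width when $K_{r,r}$ is excluded as a subgraph.
We give a short proof of both statements, with better bounds, by placing
explicit bags on the tree of a rank-decomposition. In particular, a
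$d$-degenerate graph of rank-width $k\ge1$ has tree-width less than $3dk$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The tree-width $\twd(G)$ and the rank-width $\rwd(G)$ both describe how a
graph $G$ can be taken apart along a tree. The first asks for small
separators, and the second for cuts of small rank. Oum~\cite{Oum2008} showed
that
\[
 \rwd(G)\le\twd(G)+1 .
\]
Complete graphs and complete bipartite graphs rule out a converse in general,
but there is one for sparse graphs. Gurski and Wanke~\cite{GW2000} bounded the
tree-width of a graph with no $K_{r,r}$ subgraph in terms of its clique-width
$\cwd(G)$:
\begin{equation}\label{eq:gw}
 \twd(G)+1\le 3(r-1)\cwd(G).
\end{equation}
Since $\cwd(G)<2^{\rwd(G)+1}$ by Oum and Seymour~\cite{OS2006}, this gives a
bound exponential in the rank-width.

Fomin, Oum, and Thilikos~\cite{FOT2010} made the bound \emph{polynomial} for
graphs with no $K_{r,r}$ subgraph,\footnote{Their abstract says $K_r$ here,
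but their theorem is about $K_{r,r}$. It has to be, because $K_{n,n}$ is
triangle-free and has rank-width $1$.} and \emph{linear} for graphs with no
$K_r$ topological minor. They count the distinct rows in the matrix of a cut,
deduce a bound on the clique-width, and apply~\eqref{eq:gw}. The rows are
counted through hypergraphs, using estimates on the number of cliques or a
lemma of F\"uredi and Sudakov~\cite{FS2004}. A better count of cliques, by Lee
and Oum~\cite{LO2015}, later reduced the coefficient in the linear bound to
$2^{O(r)}$.

The shortest earlier route to the linear bound that we know of uses the
parameters of Vatshelle~\cite{Vatshelle2012}. By his inequality between
tree-width and maximum matching width, every rank-decomposition has a cut
crossed by a matching of size at least $\twd(G)/3$. If $G$ is $d$-degenerate,
then an $\Omega(1/d)$ fraction of this matching is an induced matching, whose
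size is a lower bound on the rank of the cut. This argument appears, for
mim-width, in Kang et al.~\cite{KKST2017} and Mengel~\cite{Mengel2018}, with a
correction by Brettell et al.~\cite{BMPY2025}. It gives
$\twd(G)=O(d\cdot\rwd(G))$. Most of its work lies in the first step, because
minimum vertex covers of different cuts need not fit together. Jeong,
S\ae ther, and Telle~\cite{JST2018} make them fit by defining canonical
K\"onig covers and proving a monotonicity property for these.

In this paper we give up minimum covers and use covers that fit together by
their very definition. For the linear bound, we fix a degeneracy order and
cover each edge by its later end. The cover of a cut is then small for a
simple reason: \emph{the rows of a matrix of rank $k$ have their leading
entries in at most $k$ columns}. For the polynomial bound, we cover a cut by
its small classes of twins and count these vertices directly. The proof uses
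no clique-width, no counting of cliques, no theorem on set systems, and no
matchings.

\medskip

Here are the resulting bounds, from the most special class to the most general
one, each followed by the bound of~\cite{FOT2010} that it implies. The graph
$G$ has at least one edge, and $k=\rwd(G)$.
\begin{itemize}
\item Theorem~\ref{thm:classes}(a): For planar $G$,
 \[ \twd(G)+1\le 15k, \qquad\text{in place of } 72k. \]
\item Theorem~\ref{thm:classes}(b): For $G$ of Euler genus at most $g$,
 \[ \twd(G)+1\le 3(5+\sqrt{6g})k,
 \qquad\text{in place of } 3(2+\sqrt{2g})(6k+5g). \]
\item Theorem~\ref{thm:classes}(c): For $G$ with no $K_r$ minor, $r>2$,
 \[ \twd(G)=O(r\sqrt{\log r})\,k,
 \qquad\text{in place of } 2^{O(r\log\log r)}k. \]
\item Theorem~\ref{thm:classes}(d): For $G$ with no $K_r$ topological minor,
 $r>2$,
 \[ \twd(G)=O(r^2)\,k, \qquad\text{in place of } 2^{O(r\log r)}k. \]
\item Theorem~\ref{thm:classes}(e): For $G$ with $\nabla_1(G)\le r$,
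 \[ \twd(G)+1\le 6rk, \qquad\text{in place of } 12r4^rk. \]
\item Theorem~\ref{thm:krr}: For $G$ with no $K_{r,r}$ subgraph, $r\ge2$,
 \[ \twd(G)+1\le 3(r-1)\sum_{i=1}^r\binom ki, \]
 in place of
 $3(r-1)\bigl(\frac{2(r-2)}{r+1}\binom kr+2\sum_{i=0}^r\binom ki\bigr)$.
\end{itemize}
The proof occupies Sections~\ref{sec:tools}--\ref{sec:krr}. The only outside
facts it needs are the classical bounds on the number of edges in these
classes, which \cite{FOT2010} also starts from. The theorems of~\cite{FOT2010}
additionally record the clique-width bounds met on the way. We do not need
these, but we prove them in Section~\ref{sec:cw} for completeness.

\section{Definitions}\label{sec:def}

Graphs are finite and simple, and $G$ always denotes a graph with at least one
edge. We write $N(v)$ for the set of neighbors of a vertex $v$, and
$\overline A$ for $V(G)\setminus A$.

\paragraph{Sparse graphs.}
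Minors, topological minors, and Euler genus have their usual meaning. A graph
is \emph{$d$-degenerate} if every nonempty subgraph has minimum degree at most
$d$. Repeatedly deleting a vertex of minimum degree then gives a
\emph{degeneracy order}, in which every vertex has at most $d$ later
neighbors. We denote by $\nabla_1(G)$ the maximum of $|E(H)|/|V(H)|$ over all
nonempty graphs $H$ obtained from a subgraph of $G$ by contracting disjoint
stars.

\paragraph{Rank-width.}
The \emph{matrix} of a set $A\subseteq V(G)$ is the $A\times\overline A$
submatrix of the adjacency matrix of $G$, and $\rho(A)$ is its rank over
$\mathrm{GF}(2)$. A \emph{rank-decomposition} of $G$ is a tree $T$ whose nodes
have degree $1$ or $3$ and whose leaves are the vertices of $G$. A \emph{side}
of $T$ is the set of vertices of $G$ in one of the two components left by
deleting an edge of $T$. The \emph{rank-width} $\rwd(G)$ is the least $k$ for
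which some $T$ has $\rho(A)\le k$ for all its sides $A$. We call such a tree
$T$ \emph{optimal}. As $G$ has an edge, $\rwd(G)\ge1$.

\paragraph{Tree-width.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $X_t\subseteq V(G)$ to
each node $t$ of a tree, so that the nodes whose bags contain a given vertex
form a nonempty subtree, and any two adjacent vertices share a bag. The
\emph{tree-width} $\twd(G)$ is the least $w$ for which this is possible with
bags of size at most $w+1$.

\section{Rank-width and tree-width}\label{sec:tools}

Our first lemma turns compatible vertex covers of the cuts into bags. This way
of building a tree decomposition is known; compare Jeong, S\ae ther, and
Telle~\cite[Section~3]{JST2018} and Bonnet and Chang~\cite[Section~4]{BC2026}.

\begin{LEM}\label{lem:bags}
Let $T$ be a rank-decomposition of $G$ and let $s\ge1$. Suppose that each side
$A$ is given a subset $S(A)$ of size at most $s$ such that
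\begin{enumerate}
\item[\rm(S1)] $S(A)\cap A'\subseteq S(A')$ for every side $A'\subseteq A$;
\item[\rm(S2)] every edge between $A$ and $\overline A$ has an end in
 $S(A)\cup S(\overline A)$.
\end{enumerate}
Then $\twd(G)+1\le 3s$.
\end{LEM}
\begin{proof}
For a node $t$ of $T$ and a vertex $v\ne t$ of $G$, let $A(t,v)$ be the side
formed by the vertices of $G$ in the component of $T-t$ containing $v$. Put
\[
 X_t=\{v\in V(G)\mid v=t \text{ or } v\in S(A(t,v))\}.
\]
Then $|X_t|\le3s$ if $t$ has degree $3$, and $|X_t|\le s+1\le3s$ if $t$ is a
leaf. As $t$ moves towards $v$, the side $A(t,v)$ shrinks. So by (S1), the
nodes whose bags contain $v$ form a subtree containing the leaf $v$.

Let $uv$ be an edge of $G$, and let $t$ be the last node with $u\in X_t$ on
the path of $T$ from $u$ to $v$. We claim that $v\in X_t$. This is clear if
$t=v$. Otherwise let $t'$ be the next node on the path. The sides $A(t',u)$
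and $A(t,v)$ are complementary, and $u\notin S(A(t',u))$. Hence
$v\in S(A(t,v))$ by (S2).
\end{proof}

The second lemma describes the pivot columns of the row echelon form.

\begin{LEM}\label{lem:pivot}
Let $V(G)$ be linearly ordered and let $A\subseteq V(G)$. There is a set
$P\subseteq\overline A$ of size $\rho(A)$ such that, for $v\in A$,
\begin{enumerate}
\item[\rm(i)] the first neighbor of $v$ in $\overline A$, if there is one,
 belongs to $P$;
\item[\rm(ii)] $N(v)\cap P$ determines $N(v)\cap\overline A$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $P$ consist of those columns of the matrix of $A$ that are not in the span
of the earlier columns. They form a basis of the column space, which gives
$|P|=\rho(A)$ and (ii). If the first $1$ of row $v$ is in column $u$, then all
earlier columns vanish in row $v$ and column $u$ does not. Thus $u\in P$.
\end{proof}

\section{Graphs of bounded degeneracy}\label{sec:deg}

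All the linear bounds are instances of one inequality.

\begin{THM}\label{thm:deg}
If $G$ is $d$-degenerate, then $\twd(G)+1\le 3d\cdot\rwd(G)$.
\end{THM}
\begin{proof}
Fix a degeneracy order and an optimal rank-decomposition. For a side $A$, let
\[
 S(A)=\{v\in A\mid v\text{ has an earlier neighbor in }\overline A\}.
\]
Then (S1) holds because $\overline A$ grows when $A$ shrinks, and (S2) is
witnessed by the later end of the edge. Take $P$ from Lemma~\ref{lem:pivot}.
If $v\in S(A)$, then its first neighbor in $\overline A$ precedes $v$, and
belongs to $P$ by (i). Each vertex of $P$ has at most $d$ later neighbors, so
$|S(A)|\le d|P|\le d\cdot\rwd(G)$. Now apply Lemma~\ref{lem:bags}.
\end{proof}

It remains to insert the known values of $d$. We recall the classical edge
bounds.

\begin{PROP}\label{prop:edges}
There are absolute constants $\alpha$ and $\beta$ such that the following
hold for all integers $g\ge0$ and $r>2$.
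\begin{enumerate}
\item[\rm(1)] {\rm(Euler's formula)} A graph with $n\ge3$ vertices and Euler
 genus at most $g$ has at most $3(n-2+g)$ edges, and at most $2(n-2+g)$ edges
 if it is bipartite.
\item[\rm(2)] {\rm(Kostochka~\cite{Kostochka1984};
 Thomason~\cite{Thomason1984})} A graph with no $K_r$ minor has average degree
 at most $\alpha r\sqrt{\log r}$.
\item[\rm(3)] {\rm(Bollob\'as and Thomason~\cite{BT1998}; Koml\'os and
 Szemer\'edi~\cite{KS1996})} A graph with no $K_r$ topological minor has
 average degree at most $\beta r^2$.
\end{enumerate}
\end{PROP}

Parts (2) and (3) serve only to control the dependence on $r$. For a linear
bound at each fixed $r$, Mader's elementary bound on the average
degree~\cite{Mader1967} is enough.

\begin{THM}\label{thm:classes}
Let $k=\rwd(G)$. Then $\twd(G)+1$ is at most
\begin{enumerate}
\item[\rm(a)] $15k$, if $G$ is planar;
\item[\rm(b)] $3(5+\sqrt{6g})k$, if $G$ has Euler genus at most $g$;
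\item[\rm(c)] $3\alpha r\sqrt{\log r}\,k$, if $G$ has no $K_r$ minor and $r>2$;
\item[\rm(d)] $3\beta r^2k$, if $G$ has no $K_r$ topological minor and $r>2$;
\item[\rm(e)] $6rk$, if $\nabla_1(G)\le r$.
\end{enumerate}
\end{THM}
\begin{proof}
Each hypothesis passes to subgraphs, so by Theorem~\ref{thm:deg} it suffices
to bound the minimum degree $\delta$ of a graph satisfying it. For (c) and (d)
this is done by Proposition~\ref{prop:edges}, and for (e) we have
$\delta\le2r$ by definition. If a graph of Euler genus at most $g$ has $n$
vertices and $\delta\ge6$, then Euler's formula gives
\[
 (\delta-6)(\delta+1)\le(\delta-6)n\le 6g-12,
\]
that is, $(\delta-2)(\delta-3)\le6g$. Hence $\delta\le\max(5,3+\sqrt{6g})$ in
all cases, which proves (a) and (b).
\end{proof}

\section{Graphs with no $K_{r,r}$ subgraph}\label{sec:krr}

These graphs may have large degeneracy, so we choose the sets $S(A)$
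differently. Given $A\subseteq V(G)$, partition the vertices of $A$ that have
a neighbor in $\overline A$ according to their sets of neighbors in
$\overline A$. We call the parts the \emph{classes} of $A$. For disjoint sets
$A$ and $B$, the definition shows that
\begin{equation}\label{eq:join}
 \text{a class of $A$ and a class of $B$ are joined by all possible edges or
 by none.}
\end{equation}
Thus two large classes cannot be adjacent, and it is enough to keep the small
ones. This idea is due to Gurski and Wanke~\cite{GW2000}, and the restriction
to a column basis is used in~\cite{FOT2010}. We save work by counting the
vertices of the small classes at once, without first counting the classes.

\begin{THM}\label{thm:krr}
Let $r\ge2$ and $k=\rwd(G)$. If $G$ has no $K_{r,r}$ subgraph, then
\[
 \twd(G)+1\le3(r-1)\sum_{i=1}^r\binom ki .
\]
\end{THM}
\begin{proof}
For a side $A$ of an optimal rank-decomposition, let $S(A)$ be the union of
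the classes of $A$ with fewer than $r$ vertices. If $A'\subseteq A$ and
$v\in S(A)\cap A'$, then $v$ lies in a class of $A'$, and this class is
contained in its class in $A$. This gives (S1). Condition (S2) follows
from~\eqref{eq:join}, as $G$ has no $K_{r,r}$ subgraph.

Order $V(G)$ arbitrarily and take $P$ from Lemma~\ref{lem:pivot}. For
$v\in S(A)$, let $L(v)$ consist of the first $r$ neighbors of $v$ in $P$, or
of all of them if there are fewer. By (i), $L(v)$ is nonempty. A set of size
$r$ occurs as $L(v)$ at most $r-1$ times, since $G$ has no $K_{r,r}$ subgraph.
A smaller set also occurs at most $r-1$ times, since by (ii) it determines the
class of $v$. Hence $|S(A)|\le(r-1)\sum_{i=1}^r\binom ki$, and
Lemma~\ref{lem:bags} applies.
\end{proof}

This completes the proof of all the bounds listed in the introduction.

\section{Bounds on clique-width}\label{sec:cw}

Nothing above depends on this section, in which we recover the intermediate
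inequalities of~\cite{FOT2010}. Here we follow the argument of that paper,
except that one binomial estimate replaces its two inductive counts of
cliques, and a double count replaces its appeal to~\cite{FS2004}. The first
step goes back to Oum and Seymour~\cite{OS2006}.

Recall that $\cwd(G)$ is the least number of labels with which $G$ can be
built from labeled single vertices by taking disjoint unions, adding all edges
between two distinct labels, and changing one label into another.

\begin{LEM}\label{lem:cw}
If every side of a rank-decomposition $T$ of $G$ has at most $c$ classes, then
$\cwd(G)\le2c+1$.
\end{LEM}
\begin{proof}
Subdivide an edge of $T$ and take the new node as the root. For the set $A$ of
leaves below each node, we build $G[A]$ so that the classes of $A$ have
distinct labels in $\{1,\dots,c\}$ and the other vertices have label $0$. This
is trivial at a leaf. Otherwise let $A_1$ and $A_2$ be the sets of the two
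children. Add $c$ to the nonzero labels of $A_2$, take the disjoint union, and
insert the edges between $A_1$ and $A_2$ using~\eqref{eq:join}. Vertices with
equal labels now have the same neighbors in $\overline A$, so merging and then
renaming labels gives the required labeling.
\end{proof}

\begin{THM}[Fomin, Oum, and Thilikos~\cite{FOT2010}]\label{thm:cw}
Let $k=\rwd(G)$. Then $\cwd(G)$ is less than
\begin{enumerate}
\item[\rm(a)] $12k+10g$, if $G$ has Euler genus at most $g$;
\item[\rm(b)] $2^{O(r\log\log r)}k$, if $G$ has no $K_r$ minor and $r>2$;
\item[\rm(c)] $2^{O(r\log r)}k$, if $G$ has no $K_r$ topological minor and
 $r>2$;
\item[\rm(d)] $2\cdot4^rk$, if $\nabla_1(G)\le r$;
\item[\rm(e)] $\frac{2(r-2)}{r+1}\binom kr+2\sum_{i=0}^r\binom ki$, if $G$ has
 no $K_{r,r}$ subgraph and $r\ge2$.
\end{enumerate}
\end{THM}
\begin{proof}
In an optimal rank-decomposition, let $A$ be a side with the largest number
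$c$ of classes. By Lemma~\ref{lem:cw} it suffices to bound $2c+1$. Choose
representatives $v_1,\dots,v_c$ of the classes, and take $P$ from
Lemma~\ref{lem:pivot}. The sets $N(v_i)\cap P$ are distinct and nonempty.
Choose distinct nonempty sets $F_i\subseteq N(v_i)\cap P$ of minimum total
size. By minimality, every nonempty subset of an $F_i$ is some $F_j$. So each
$F_i$ is a clique of the graph $H$ on $P$ whose edges are the sets $F_j$ of
size $2$. The corresponding vertices $v_j$ show that $G$ contains $H$ with
every edge subdivided once.

(a) If $|P|\le2$, then $c\le3$. Otherwise let $b$ be the number of sets $F_i$
of size at least~$3$. Euler's formula, applied to the bipartite graph between
their representatives and $P$, gives $3b\le2(k+b-2+g)$. Hence
$c\le k+|E(H)|+b\le k+5(k-2+g)$.

(b), (c) The graph $H$ has no clique of size $r$. By
Proposition~\ref{prop:edges} it is $D$-degenerate for an integer $D\ge r$ with
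$D=O(r\sqrt{\log r})$ in (b) and $D=O(r^2)$ in (c). A nonempty clique consists
of its first vertex in a degeneracy order and some later neighbors of that
vertex. Hence $c\le k\sum_{i=0}^r\binom Di\le k(eD/r)^r$.

(d) Now $H$ is $2r$-degenerate and its last vertex has no later neighbors, so
the same count gives $c\le4^r(k-1)+1$. As $G$ has an edge, $4^r\ge2$, and thus
$c\le4^rk-1$.

(e) Let $a$ of the sets $F_i$ have size $r$, and let $b$ be larger. Every
$r$-subset of $P$ lies in at most $r-1$ of them, so
$a+(r+1)b\le(r-1)\binom kr$. Adding $ra\le r\binom kr$ gives
$a+b\le\frac{2r-1}{r+1}\binom kr$. Hence
$c\le\frac{r-2}{r+1}\binom kr+\sum_{i=1}^r\binom ki$.
\end{proof}

\section{Conclusions}

The proofs of Theorems~\ref{thm:deg} and~\ref{thm:krr} work for ranks over any
field. They turn a given rank-decomposition into a tree decomposition on the
same tree in polynomial time. No rank is computed in doing so, because the set
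$P$ appears only in the analysis.

The product $d\cdot\rwd(G)$ in Theorem~\ref{thm:deg} has the right order of
magnitude. Replace each vertex of the $n\times n$ grid, $n\ge2$, by a clique of
size $m$, and join adjacent cliques completely. The resulting graph $G$ is
$d$-degenerate for $d=5m$. If we list the cliques row by row, then every
initial segment of the vertices has at most $n+1$ classes, so
$\rwd(G)\le n+1$. In any tree decomposition of $G$, the cliques that lie
wholly in each bag define a tree decomposition of the grid, which has
tree-width $n$. Therefore $\twd(G)+1\ge m(n+1)\ge\frac15\,d\cdot\rwd(G)$. We do
not know the best constant that can replace $3$ in Theorem~\ref{thm:deg}.

\end{document}
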